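\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\labelenumi{(\roman{enumi})}
\renewcommand{\epsilon}{\varepsilon}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

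\title[Singular parts of densities of states]{Singular continuous spectrum for the Dyson equation and the singular parts of densities of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the singular measures that occur in the density of states of a Dyson equation on a tracial von Neumann algebra with a nondegenerate symmetric covariance map. Up to a constant factor, they are exactly the compactly supported singular measures with bounded logarithmic potential. In particular, the sum of a fixed $4\times 4$ matrix and an operator-valued semicircular element with doubly stochastic covariance can have singular continuous spectrum. For matrix Dyson equations, it follows that the optimal dimension-free Wegner estimate is governed by logarithmic capacity instead of Lebesgue measure. The proof constructs a plurisubharmonic function with prescribed singularities on the torus and converts it into matrices through stable polynomials.
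\end{abstract}

\maketitle

\section{Introduction and presentation of the main results}

Semicircular elements have a strong smoothing effect. Biane \cite{Biane} showed that adding one of them freely to any selfadjoint operator produces a distribution with a bounded continuous density. By a theorem of Belinschi \cite{Belinschi}, the sum of two nonconstant free variables never has a singular continuous part. Operator-valued semicircular elements \cite{Voiculescu,Speicher} describe large random matrices with structured mean and covariance \cite{Shlyakhtenko,AjEK}, and it is a basic problem to decide how much of this effect they retain. We solve this problem as far as the singular part of the distribution is concerned.

Let $(B,\tau)$ be a von Neumann algebra with a faithful normal tracial state. A \emph{data pair} $\rho=(b_0,\eta)$ consists of a selfadjoint $b_0\in B$ and a positive linear map $\eta:B\to B$. By \cite{HRFS}, the \emph{Dyson equation}
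\begin{equation}\label{eq:Dyson}
(E-b_0)\,G(E)=\1+\eta(G(E))\,G(E),\qquad E\in\C^+,
\end{equation}
has exactly one solution with negative definite imaginary part. The function $\tau\circ G$ is the Cauchy transform of a probability measure $\mu_\rho$ on $\R$, the \emph{density of states}; see \cite{AEK,Mai}. For completely positive $\eta$, it is the distribution of $b_0+S$, where $S$ is a centered $B$-valued semicircular element with covariance $\eta$. We call $\eta$ \emph{symmetric} if $\tau(a\eta(b))=\tau(\eta(a)b)$ for all $a,b\in B$, as is the case when $S$ lives in a tracial space. We call it \emph{doubly stochastic} if in addition $\eta(\1)=\1$.

For symmetric $\eta$, a singular continuous part has been excluded in three situations.
\begin{itemize}
\item If $\eta$ is \emph{flat}, i.e., $\epsilon\tau(b)\1\le\eta(b)\le\epsilon^{-1}\tau(b)\1$ for some $\epsilon>0$ and all $b\ge0$, then $\mu_\rho$ has a H\"older continuous density \cite[Proposition 2.3]{AEK}.
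\item Outside the convex hull of the spectrum of $b_0$, the measure $\mu_\rho$ is absolutely continuous \cite[Proposition 2.1]{AEK}. This covers all scalar means.
\item If $B$ is a matrix algebra and $\eta$ is completely positive, then $\tau\circ G$ is algebraic, so the singular part consists of finitely many atoms; see \cite{SS} and \cite[Section 2]{KarginBinary}.
\end{itemize}
Atoms of operator-valued free convolutions are described in \cite{BBL}. Mai \cite{Mai} proved, for $2$-positive maps and without flatness, that $\mu_\rho$ depends H\"older continuously on $\rho$ in the L\'evy distance. This leaves open what kind of measure $\mu_\rho$ can be in that generality.

Some nondegeneracy has to be assumed, since for $\eta=0$ we merely recover the distribution of $b_0$. A natural condition is positivity of Gurvits' capacity \cite{Gurvits},
$$\capa(\eta):=\inf\big\{\Delta(\eta(b))/\Delta(b)\ \big|\ b\in B\text{ positive and invertible}\big\},$$
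where $\Delta$ is the Fuglede--Kadison determinant. On matrix algebras it says that $\eta$ is rank non-decreasing. Doubly stochastic maps have capacity $1$.

Here is an instructive example. For a \emph{symmetry} $r\in B$, i.e., $r=r^*=r^{-1}$, the map $\eta_r(b):=rbr$ is completely positive and doubly stochastic. With $\sigma$ denoting the semicircle law on $[-2,2]$ and $\mu_b$ the distribution of $b$, we have
\begin{equation}\label{eq:average}
\mu_{(b_0,\eta_r)}=\int\mu_{b_0+tr}\,d\sigma(t);
\end{equation}
see Lemma \ref{lem:average}. For matrices, the eigenvalues of $b_0+tr$ are nonconstant analytic functions of $t$, so this average is always absolutely continuous. One might expect the same in any finite von Neumann algebra. We show that this is false, and that there is only one obstruction.

In this paper, a \emph{measure} is a finite positive Borel measure on $\R$ with compact support, unless specified otherwise. We say that $\nu$ has \emph{bounded potential} if
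$$\U_\nu(E):=\int\log|E-E'|\,d\nu(E')$$
is bounded from below. The Cantor measure is an example. Our first theorem describes the obstruction.

\begin{theorem}\label{thm:necessary}
Let $\rho=(b_0,\eta)$ be a data pair with symmetric $\eta$.
\begin{enumerate}
\item We have $\U_{\mu_\rho}(E)\ge\frac12\log\capa(\eta)-\frac12$ for all $E\in\C$.
\item If $\eta\ne0$, then the absolutely continuous part of $\mu_\rho$ is nonzero.
\end{enumerate}
\end{theorem}

For completely positive maps on matrix algebras, equality in (i) at $b_0=0$, $E=0$ is the determinant formula of Mai and Speicher \cite{MS}, and the inequality follows from Kargin's variational formula \cite{KarginDet}. The short proof in Section \ref{sec:Dyson} adapts known arguments. The main result of this paper is the converse, for which one fixed mean suffices:
$$b_\star:=\begin{bmatrix}3&0&2&0\\0&1&0&0\\2&0&1&0\\0&0&0&-1\end{bmatrix}.$$

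\begin{theorem}\label{thm:main}
There is a compact interval $I$ of length $0<|I|\le1$ with the following property. For every measure $\nu$ on $I$ with bounded potential, there are a tracial von Neumann algebra $M$, a symmetry $r\in M_4(M)$, and $c>0$ such that
$$\mu_{(b_\star,\eta_r)}-c\,\nu\quad\text{is positive and absolutely continuous.}$$
Moreover, $\mu_{(b_\star,\eta_r)}$ is the weak limit of the measures $\mu_{(b_\star,\eta_{r_j})}$ for a sequence of symmetries $r_j\in M_4(M_{n_j}(\C))$.
\end{theorem}

Thus $b_\star$ has four eigenvalues and $S$ has the standard semicircle law, but the singular part of $b_\star+S$ can be a multiple of a Cantor measure. We are not aware of an earlier example of a singular continuous part for a symmetric covariance map of positive capacity. Together, the two theorems give the following characterization.

\begin{theorem}\label{thm:characterization}
For a measure $\nu$, the following are equivalent:
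\begin{enumerate}
\item $\nu$ has bounded potential.
\item $c\nu\le\mu_{(b_0,\eta)}$ for some $c>0$ and some data pair in which $\eta$ is symmetric and $\capa(\eta)>0$.
\item $\mu_{(b_0,\eta_r)}-c\nu$ is positive and absolutely continuous for some $c>0$, some symmetry $r$, and some $b_0$ with finite spectrum.
\end{enumerate}
\end{theorem}

In particular, a singular measure is proportional to the singular part of a nondegenerate density of states if and only if it has bounded potential. By Theorem \ref{thm:necessary} (ii), the absolutely continuous summand cannot be avoided. The constant $c$ which our proof provides is small, and we do not determine its optimal value.

Although the singular continuous part exists only in infinite dimensions, it limits the estimates that can hold uniformly for matrices. We write $\Capa$ for the logarithmic capacity of a set.

\begin{corollary}\label{cor:Wegner}
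There are $c,C>0$ such that, for every nonempty open set $O\subset I$,
$$\frac{c}{\log(1/\Capa(O))}\ \le\ \sup_{n,\eta}\ \mu_{(b_\star,\eta)}(O)\ \le\ \frac{C}{\log(1/\Capa(O))},$$
where $n\in\mathbb N$ and $\eta$ runs over the doubly stochastic maps on $M_4(M_n(\C))$.
\end{corollary}

This is the sharp dimension-free form of a Wegner estimate \cite{Wegner} for this class. Applied to neighborhoods of a Cantor set, it shows that sets of arbitrarily small Lebesgue measure can carry a fixed fraction of the states. For intervals, the upper bound is the analogue of the log-H\"older continuity known for ergodic and invariant operators \cite{CraigSimon,Bordenave}; see \cite{GanKrueger} for its optimality in that setting.

It also follows that the H\"older bounds of \cite{Mai} do not pass from the L\'evy distance to the Kolmogorov distance $d_K$.

\begin{corollary}\label{cor:Kolmogorov}
Let $\eta,\eta'$ be $2$-positive and doubly stochastic, let $\|b_0\|,\|b_0'\|\le R$, and suppose that $\|b_0-b_0'\|+\|\eta-\eta'\|\le\delta\le\frac12$. Then
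$$d_K(\mu_{(b_0,\eta)},\mu_{(b_0',\eta')})\le C_R/\log(1/\delta).$$
Conversely, for every positive function $\omega(\delta)=o(1/\log(1/\delta))$ there is a symmetry $r$ with $\limsup_{\delta\searrow0}d_K(\mu_{(b_\star+\delta,\eta_r)},\mu_{(b_\star,\eta_r)})/\omega(\delta)=\infty$.
\end{corollary}

To prove Theorem \ref{thm:main}, we have to keep a part of the spectrum of $b_\star+tr$ frozen while $t$ runs through an interval. We do not write down $r$. Instead, we prescribe the logarithm of the determinant of this pencil, as a holomorphic function on a bidisk with singularities along the frozen curves. The main step is to extend its real part to a plurisubharmonic function on $\C^2$. This is where the boundedness of the potential is used. The extension is then approximated by means of polynomials without zeros in the bidisk, and these have determinantal representations.

Section \ref{sec:prelim} collects the results that we quote, and Section \ref{sec:Dyson} proves Theorem \ref{thm:necessary}. The plurisubharmonic function is built in Section \ref{sec:psh} and turned into matrices in Section \ref{sec:matrices}. Theorem \ref{thm:main} is proved in Section \ref{sec:pencil}, and its consequences in Section \ref{sec:consequences}.

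\section{Preliminaries}\label{sec:prelim}

\subsection{Logarithmic potentials}
We refer to \cite{Ransford}. The function $\U_\nu$ is subharmonic on $\C$, and $\U_\nu(E+i\epsilon)$ decreases to $\U_\nu(E)$ as $\epsilon\searrow0$ for real $E$. A measure has bounded potential if and only if
\begin{equation}\label{eq:logplus}
\sup_{E\in\C}\int\log^+\frac1{|E-E'|}\,d\nu(E')<\infty.
\end{equation}
This property passes to smaller measures and excludes atoms. On $\C^+$ we put $\cL_\nu(E):=\int\log(E-E')\,d\nu(E')$, with the principal branch. For real $E$,
\begin{equation}\label{eq:inversion}
\lim_{\epsilon\searrow0}\Im\cL_\nu(E+i\epsilon)=\pi\nu((E,\infty))+\tfrac\pi2\nu(\{E\}).
\end{equation}

For a compact set $K$, the number $\log\Capa(K)$ is the supremum of $\int\U_\nu\,d\nu$ over all probability measures $\nu$ on $K$. If it is finite, then by Frostman's theorem the maximizer, called the equilibrium measure, satisfies $\U_\nu\ge\log\Capa(K)$ everywhere. The capacity of an open set is the supremum of the capacities of its compact subsets.

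\subsection{Determinants and densities of states}
The determinant $\Delta(b)=\exp\tau(\log|b|)$ of \cite{FK} is multiplicative, and $\Delta(b)\le\tau(b)$ for $b\ge0$. If the spectrum of $b$ lies in $\C^-$, then $\log\Delta(b)=\Re\tau(\log b)$. For doubly stochastic $\eta$, Jensen's operator inequality $\log\eta(b)\ge\eta(\log b)$ shows that $\capa(\eta)=1$.

By \cite[Proposition 2.1]{AEK}, for symmetric $\eta$ the solution of \eqref{eq:Dyson} has the form $G(E)=\int(E-E')^{-1}\mathsf v(dE')$. Here $\mathsf v$ is a positive $B$-valued measure of total mass $\1$, supported in $\{|E'|\le\|b_0\|+2\|\eta\|^{1/2}\}$, and $\mu_\rho=\tau\circ\mathsf v$.

\subsection{Plurisubharmonic functions and stable polynomials}\label{subsec:psh}
We abbreviate plurisubharmonic as psh; see \cite{Klimek}. Convex functions of $\Im\xi$ are psh in $\xi\in\C^2$. We shall use the \emph{gluing lemma}: let $u$ be psh on an open set $X$ and $v$ psh on an open set $Y\subset X$, and suppose that $\limsup_{Y\ni\xi\to\xi_0}v(\xi)\le u(\xi_0)$ for all $\xi_0\in X\cap\partial Y$. Then the function which equals $\max\{u,v\}$ on $Y$ and $u$ elsewhere is psh on $X$.

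\begin{theorem}[{\cite[Theorem 4.4.2]{Hormander}}]\label{thm:Hormander}
Let $\varphi$ be psh on $\C^2$ and let $\alpha$ be a $\bar\partial$-closed $(0,1)$-form with $\int|\alpha|^2e^{-\varphi}<\infty$. Then $\bar\partial w=\alpha$ has a solution with $\int|w|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int|\alpha|^2e^{-\varphi}$.
\end{theorem}

Let $\D^2$ be the open unit bidisk. The next result is \cite[Theorem 3.2]{GKVW}; it goes back to \cite{GIK}.

\begin{theorem}\label{thm:representation}
Let $p$ be a polynomial of bidegree $(N,N)$ without zeros in $\D^2$. Suppose that $p(0)=1$ and $p(z)=(z_1z_2)^N\overline{p(1/\bar z_1,1/\bar z_2)}$. Then there are a unitary $V$ and an orthogonal projection $P$ in $M_{2N}(\C)$ with
$$p(z)=\det\big(\1-V(z_1P+z_2P^\perp)\big).$$
\end{theorem}

\section{The potential of the density of states}\label{sec:Dyson}

We begin with a slightly more general form of \eqref{eq:average}.

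\begin{lemma}\label{lem:average}
If $a\in B$ is selfadjoint and invertible and $\eta(b)=aba$, then $\mu_{(b_0,\eta)}=\int\mu_{b_0+ta}\,d\sigma(t)$.
\end{lemma}

\begin{proof}
Put $b=E-b_0$ with $E\in\C^+$. As $b-ta$ is invertible for real $t$, the spectrum of $a^{-1}b$ avoids $\R$. Let $w$ be obtained by applying the Cauchy transform of $\sigma$ to $a^{-1}b$, so that $a^{-1}bw=\1+w^2$. The element $G=\int(b-ta)^{-1}d\sigma(t)=wa^{-1}$ has negative definite imaginary part, and $bG=\1+aw^2a^{-1}=\1+\eta(G)G$. Hence it is the solution of \eqref{eq:Dyson}.
\end{proof}

The following proof combines the balanced polar decomposition of \cite{AjEK} with an identity which, for matrices, is \cite[Theorem 3.1]{KarginDet}.

\begin{proof}[Proof of Theorem \ref{thm:necessary}]
Fix $E\in\C^+$ and write $G=G(E)=k(h-i)k$ with $k=(-\Im G)^{1/2}$ and $h=h^*$. Put
$$q=k(\1+h^2)^{1/4},\qquad w=(\1+h^2)^{-1/2},\qquad v=(h-i)w.$$
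Then $v$ is unitary and $G=qvq^*$. The map $F(b)=q^*\eta(qbq^*)q$ is positive and symmetric, and \eqref{eq:Dyson} becomes $v^*=q^*(E-b_0)q-F(v)$. Taking imaginary parts gives $F(w)\le w$. Hence $F^n(\1)\le\|w^{-1}\|w$ for all $n$. On the other hand, $\tau(F^n(\1))^2\le\tau(F^n(\1)^2)=\tau(F^{2n}(\1))$. Iterating this, we conclude that
$$T:=\tau(F(\1))=\tau\big(qq^*\eta(qq^*)\big)\le1.$$
Approximate $v$ in norm by sums $\sum\zeta_jp_j$, where $|\zeta_j|=1$ and the $p_j$ are projections adding up to $\1$. Since $\tau(p_jF(p_l))\ge0$, we get
\begin{equation}\label{eq:GetaG}
|\tau(G\eta(G))|=|\tau(vF(v))|\le T\le1.
\end{equation}

(i) We may assume that $\capa(\eta)>0$. Differentiating $G^{-1}=E-b_0-\eta(G)$, multiplying by $G$, and applying $\tau$ yields $-\tau(G^{-1}G')+\tau(G\eta(G'))=\tau(G)$. By symmetry of $\eta$, the left side is the derivative of $-\tau(\log G)+\frac12\tau(G\eta(G))$. Comparing at $i\infty$, we find
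$$\U_{\mu_\rho}(E)=-\log\Delta(G)+\tfrac12\Re\tau(G\eta(G)).$$
Now $T\ge\Delta(qq^*)\Delta(\eta(qq^*))\ge\capa(\eta)\Delta(G)^2$. Together with \eqref{eq:GetaG}, this gives
$$\U_{\mu_\rho}(E)\ge\tfrac12\log\capa(\eta)-\tfrac12\log T-\tfrac12T\ge\tfrac12\log\capa(\eta)-\tfrac12.$$
The bound extends to real $E$ by monotone convergence and to $\C^-$ by reflection.

(ii) By \eqref{eq:Dyson}, the function $\tau(G\eta(G))=\tau((E-b_0)G)-1$ is the Cauchy transform of the signed measure $\tau\big((E'-b_0)\mathsf v(dE')\big)$, which is absolutely continuous with respect to $\mu_\rho$. By \eqref{eq:GetaG}, this signed measure has a bounded Lebesgue density. It is nonzero because $E^2\tau(G\eta(G))\to\tau(\eta(\1))>0$ as $E\to\infty$.
\end{proof}

\section{A plurisubharmonic function with prescribed singularities}\label{sec:psh}

Fix $\lambda_\star\in\R$ and let $\D_\star$ be the open disk of radius $1$ about $\lambda_\star$. We call a measure $\nu$ \emph{small} if $\supp\nu\subset\D_\star$ and $\int|\log|E-E'||\,d\nu(E')\le\frac12$ for all $E\in\D_\star$. The subharmonic function
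$$s:=1+\U_\nu$$
then takes values in $[\frac12,\frac32]$ on $\D_\star$.

We want to multiply $s$ by a cutoff function $\chi$ in a second variable. The complex Hessian of $\chi s$ is in general not bounded from below, but that of $\chi^2s^2$ is. We therefore work with the harmonic function which has the same boundary values as $s^2$.

\subsection{A function of one variable}

\begin{lemma}\label{lem:f}
For small $\nu$, there is a bounded holomorphic function $f$ on $\D_\star\cap\C^+$ with the following properties.
\begin{enumerate}
\item $\Re f=s^2+J$, where $J\ge0$ extends continuously by zero to $\D_\star\cap\R$.
\item The limit $\Theta(E)=\lim_{\epsilon\searrow0}\Im f(E+i\epsilon)$ exists for all $E\in\D_\star\cap\R$. It is continuous and nonincreasing, and $-\frac1\pi d\Theta=2s\,d\nu+k\,dE$ with an integrable function $k\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $N(E)=\nu((E,\infty))$ is continuous. The measure $d\nu_2=2N\,d\nu$ has bounded potential and satisfies $\nu_2((E,\infty))=N(E)^2$. Put
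$$f:=(1+\cL_\nu)^2-i\pi\cL_{\nu_2}.$$
This function is bounded on $\D_\star\cap\C^+$, and $\Re f=s^2+J$ with $J=\pi\Im\cL_{\nu_2}-(\Im\cL_\nu)^2$. The functions $\Im\cL_\nu$ and $\pi\Im\cL_{\nu_2}$ are the Poisson integrals of the bounded continuous functions $\pi N$ and $(\pi N)^2$. So (i) follows from Jensen's inequality.

Next, $\Im f=2s\Im\cL_\nu-\pi\U_{\nu_2}$. Hence $\Theta$ exists, and
$$\frac{\Theta(E)}{2\pi}=N(E)+\int\big(N(E)-N(E')\big)\log|E-E'|\,d\nu(E').$$
For fixed $E'$, the integrand is continuous in $E$; at $E=E'$ this follows from \eqref{eq:logplus}. Its differential is
$$-\log|E-E'|\,d\nu(E)+\frac{N(E)-N(E')}{E-E'}\,dE.$$
By Fubini's theorem, the total variation of the second term on $\D_\star\cap\R$ is at most $\int\log(2/|E''-E'|)\,d\nu(E'')$. Thus both terms have total variation bounded uniformly in $E'$. Integrating over $E'$ proves (ii), with
\[k(E)=2\int\frac{N(E')-N(E)}{E-E'}\,d\nu(E')\ge0.\qedhere\]
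\end{proof}

\subsection{Passage to the bidisk}
We write points of $X=\C^2/2\pi\Z^2$ as $\xi=x+iy$ and identify $X$ with $(\C\setminus\{0\})^2$ through $z=e^{i\xi}=(e^{i\xi_1},e^{i\xi_2})$. Then $z\in\D^2$ means that $y$ lies in the quadrant $\Gamma=(0,\infty)^2$.

\begin{proposition}\label{prop:psh}
Let $\lambda$ be holomorphic near a real point $x_\star\in X$ and real at real points, with $\lambda(x_\star)=\lambda_\star$ and $\partial_1\lambda(x_\star),\partial_2\lambda(x_\star)>0$. For every sufficiently small $\delta>0$ the following holds.

Let $\nu$ be small, and let $\chi$ be a smooth real function on the real torus with support in $\{|x-x_\star|<\delta\}$. Then there is a holomorphic function $\Phi$ on $\D^2$ with $\Phi(0)=0$ such that:
\begin{enumerate}
\item For $y\in\Gamma$,
$$\Phi(e^{i\xi})=\tilde a(\xi)f(\lambda(\xi))+g(\xi).$$
Here $g$ has bounded derivatives of all orders, and $\tilde a$ is a smooth extension of $a:=\chi^2$ to $X$ with support in $\{x\in\supp\chi,\ |y|<\delta\}$.
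\item $\Re\Phi$ is the restriction of a psh function $u$ on $\C^2$ which satisfies $u(z)\le C+C\log(1+|z|)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a small $\kappa>0$, the closed convex cone $\Gamma'$ generated by $(1,-\kappa)$ and $(-\kappa,1)$ satisfies $\nabla\lambda(x_\star)\cdot y>0$ on $\Gamma'\setminus\{0\}$. Put
$$\cT=\{\xi\mid y\in\Gamma'\setminus\{0\}\},\qquad\Omega=\{\xi\mid|x-x_\star|<\delta,\ |y|<\delta\}.$$
We take $\delta<1$ so small that $\lambda$ is holomorphic near $\overline\Omega$, that $\lambda(\overline\Omega)$ lies in $\D_\star$, and that
\begin{equation}\label{eq:cone}
\Im\lambda(\xi)\ge c|y|\qquad\text{on }\cT\cap\Omega
\end{equation}
for some $c>0$. Functions with a factor $a$ or $\tilde a$ are extended by zero outside $\Omega$.

\emph{Step 1: construction of $\Phi$.} Choose $\tilde a$ almost analytic, so that $\bar\partial\tilde a$ vanishes to infinite order at $y=0$. Put $F=\tilde a\cdot(f\circ\lambda)$ on $\cT$. By \eqref{eq:cone} and Cauchy's estimates for $f$, all derivatives of $\bar\partial F=(f\circ\lambda)\,\bar\partial\tilde a$ are bounded on $\cT$. Expanding $F=\sum_{k\in\Z^2}c_k(y)e^{ik\cdot x}$, we obtain
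\begin{equation}\label{eq:ODE}
\nabla c_k+k\,c_k=r_k\qquad\text{on }\Gamma'\setminus\{0\}.
\end{equation}
The $r_k$ and all their derivatives decrease rapidly in $k$, uniformly in $y$. Both $c_k$ and $r_k$ vanish for $|y|\ge\delta$. Each $c_k$ is Lipschitz and therefore has a limit $c_k(0)$, with $|c_k(0)|\le\sup|F|$.

Let $\Lambda$ be the set of all $k\in\Z^2$ with $k\cdot y\ge0$ on $\Gamma'$. Note that $\Lambda\subset\mathbb N_0^2$. For $k\in\Lambda$, put
$$g_k(y):=c_k(y)-c_k(0)e^{-k\cdot y}=\int_0^1e^{-(1-\theta)k\cdot y}\,y\cdot r_k(\theta y)\,d\theta.$$
For $k\notin\Lambda$, choose a unit vector $\mathsf e\in\Gamma'$ with $k\cdot\mathsf e<0$ and put
$$g_k(y):=c_k(y)=-\int_0^\infty e^{\theta k\cdot\mathsf e}\,\mathsf e\cdot r_k(y+\theta\mathsf e)\,d\theta.$$
In both cases $|g_k|\le2\delta\sup|r_k|$, and $g_k$ solves \eqref{eq:ODE}. By induction, all derivatives of the $g_k$ decrease rapidly in $k$. Hence $g:=-c_0(0)-\sum_kg_k(y)e^{ik\cdot x}$ has bounded derivatives of all orders on $\cT$. In particular, it has smooth boundary values $g(x)$ at $y=0$.

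The function $\Phi:=F+g$ is bounded and continuous on $\cT$. In the interior of $\cT$ it equals $\sum_{k\in\Lambda\setminus\{0\}}c_k(0)z^k$. So it is holomorphic there and on $\D^2$, and (i) holds.

\emph{Step 2: a first psh function.} On the strip $\Sigma=\{|y|<\delta\}$ define
$$\psi(\xi):=\chi(x)^2\varsigma(\xi)^2,\qquad\varsigma:=s\circ\lambda.$$
We claim that $\psi+K|y|^2$ is psh for large $K$. Assume first that $s$ is smooth. For a unit vector $\zeta$, put $\alpha=\chi\,\partial_\zeta\varsigma$ and $\beta=\varsigma\,\partial_\zeta\chi$. The Levi form of $\psi$ in the direction $\zeta$ is
$$2|\alpha+2\beta|^2-6|\beta|^2+2\chi\varsigma^2\,\partial_\zeta\bar\partial_\zeta\chi+2\chi^2\varsigma\,\partial_\zeta\bar\partial_\zeta\varsigma.$$
As $\varsigma$ is psh and $\frac12\le\varsigma\le\frac32$, this is bounded from below by a constant depending only on $\chi$. The general case follows by approximating $s$ from above by its mollifications.

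\emph{Step 3: adding the term $J$.} On $\Omega^+=\{\xi\in\Omega\mid\Im\lambda(\xi)>0\}$, the function
$$H(\xi):=\sup_{|x'-x_\star|\le\delta}\Re\Big(\big[a(x')+\nabla a(x')\cdot(\xi-x')\big]f(\lambda(\xi))-K\sum_{j=1}^2(\xi_j-x_j')^2\Big)$$
is continuous and psh, being the supremum of a compact family of pluriharmonic functions. Since $f$ is bounded, the expression under the supremum equals
$$\big[a(x')+\nabla a(x')\cdot(x-x')\big]\Re f(\lambda(\xi))-K|x-x'|^2+O(|y|).$$
If $K$ is large, Taylor's formula shows that the main term is maximal at $x'=x$. By Lemma \ref{lem:f} (i), there is thus a constant $C_0$ with
\begin{equation}\label{eq:H}
\big|H(\xi)-\psi(\xi)-a(x)J(\lambda(\xi))\big|\le C_0|y|\qquad\text{on }\Omega^+.
\end{equation}

The function $u_0:=\psi+K|y|^2+C_0|y|$ is psh on $\Sigma$. At every point of $\Sigma\cap\partial\Omega^+$, either $\Im\lambda=0$ or $a=0$, so $a\cdot(J\circ\lambda)$ tends to zero there. By \eqref{eq:H} and the upper semicontinuity of $\psi$, the gluing lemma applies. It gives a bounded psh function $u_1$ on $\Sigma$, equal to $\max\{u_0,H\}$ on $\Omega^+$ and to $u_0$ elsewhere. Since $J\ge0$ and $\cT\cap\Omega\subset\Omega^+$, we have
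$$u_1=a\cdot\Re(f\circ\lambda)+O(|y|)=\Re F+O(|y|)\qquad\text{on }\cT\cap\Sigma.$$

\emph{Step 4: extension to $X$.} For large $K'$, the function $u_2:=u_1+\Re g(x)+K'|y|^2$ is psh and bounded on $\Sigma$, and it equals $\Re\Phi+O(|y|)$ on $\cT\cap\Sigma$. Choose $A$ with $A\delta/4>\sup|u_2|$. Let $u_3$ be $\max\{u_2,A(|y|-\delta/2)\}$ on $\Sigma$ and $A(|y|-\delta/2)$ elsewhere. Then $u_3$ is psh on $X$ and agrees with $u_2$ for $|y|\le\delta/4$. Hence, for some $C_1$,
\begin{equation}\label{eq:u3}
u_3\le C_1(1+|y|)\ \text{ on }X,\qquad|u_3-\Re\Phi|\le C_1|y|\ \text{ on }\cT.
\end{equation}

\emph{Step 5: gluing with $\Re\Phi$.} The convex function
$$\ell(y):=-C_1(y_1+y_2)+A'\dist(y,\Gamma)$$
satisfies $\ell\le-C_1|y|$ on $\Gamma$. If $A'$ is large, it also satisfies $\ell\ge C_1|y|$ on $\partial\Gamma'$. Put $u_4:=u_3+\ell$. By \eqref{eq:u3}, we have $u_4\le\Re\Phi$ for $y\in\Gamma$ and $u_4\ge\Re\Phi$ for $y\in\partial\Gamma'\setminus\{0\}$. At points with $y=0$, we have $\limsup\Re\Phi\le u_4$ by \eqref{eq:u3} and the upper semicontinuity of $u_3$.

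The gluing lemma now gives a psh function $u$ on $X$, equal to $\max\{u_4,\Re\Phi\}$ in the interior of $\cT$ and to $u_4$ elsewhere. It agrees with $\Re\Phi$ for $y\in\Gamma$, and
$$u\le C+C\dist(y,\Gamma)\le C+C(\log^+|z_1|+\log^+|z_2|).$$
In particular, $u$ is locally bounded from above near $\{z_1z_2=0\}$, so it extends to a psh function on $\C^2$. This proves (ii).
\end{proof}

\section{From plurisubharmonic functions to matrices}\label{sec:matrices}

The next proof uses two known devices. The first is the approximation of positive currents by divisors which avoid a given compact set, due to Duval and Sibony \cite{DuvalSibony}; see also \cite{Guedj}. The second, adding the reversed polynomial, comes from Rudin's approximation by rational inner functions \cite[Section 5.5]{Rudin}.

\begin{proposition}\label{prop:matrices}
Let $\Phi$ be holomorphic on $\D^2$ with $\Phi(0)=0$. Suppose that $\Re\Phi$ is the restriction of a psh function $u\le C+d\log(1+|z|)$ on $\C^2$. For every integer $D\ge d+2$, there are unitaries $V_j$ and orthogonal projections $P_j$ in $M_{n_j}(\C)$ such that
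$$\frac1{n_j}\log\det\big(\1-V_j(z_1P_j+z_2P_j^\perp)\big)\longrightarrow\frac{\Phi(z)}{2D}$$
locally uniformly on $\D^2$.
\end{proposition}

\begin{proof}
Fix $0<\varrho<\varrho'<1$ and a smooth function $\theta$ with compact support in $\D^2$ which equals $1$ on $\varrho'\D^2$. The function $\varphi:=u+\log^+(\max_j|z_j|/\varrho)$ is psh. It equals $\Re\Phi$ on $\varrho\D^2$ and is at least $\Re\Phi+\log(\varrho'/\varrho)$ on the support of $\bar\partial\theta$. Theorem \ref{thm:Hormander} gives $w_n$ with $\bar\partial w_n=e^{n\Phi}\bar\partial\theta$ and
$$\int|w_n|^2e^{-2n\varphi}(1+|z|^2)^{-2}\le C'(\varrho/\varrho')^{2n}.$$
By the growth of $\varphi$, the entire function $q_n:=\theta e^{n\Phi}-w_n$ is a polynomial of degree at most $(d+1)n$. On $\varrho\D^2$, the holomorphic function $1-q_ne^{-n\Phi}=w_ne^{-n\Phi}$ tends to $0$ in $L^2$, and hence locally uniformly.

We now let $\varrho\nearrow1$, pass to a diagonal sequence, dilate the variables slightly, and normalize. This yields integers $l_j\to\infty$ and polynomials $Q_j$ of degree at most $(d+1)l_j$ without zeros in $\overline{\D}{}^2$ such that $Q_j(0)=1$ and $l_j^{-1}\log Q_j\to\Phi$ locally uniformly on $\D^2$.

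Put $N=Dl_j>\deg Q_j$ and
$$p_j(z):=Q_j(z)+(z_1z_2)^N\overline{Q_j(1/\bar z_1,1/\bar z_2)}.$$
The function $p_j/Q_j-1$ is holomorphic near $\overline{\D}{}^2$, unimodular on the torus, and divisible by $z_1z_2$. Its modulus is therefore at most $|z_1z_2|$ on $\D^2$. So $p_j$ has no zeros in $\D^2$, and $l_j^{-1}\log p_j\to\Phi$. Theorem \ref{thm:representation} applies to $p_j$ and gives the assertion with $n_j=2Dl_j$.
\end{proof}

\section{Singular spectrum of the pencil $b_\star+tr$}\label{sec:pencil}

\subsection{The determinant of the pencil}
Put $q_\pm=(E\mp1)^2-t^2$ and
$$h_0=q_+q_--2(E-1)q_--2(E+1)q_+,\qquad h_1=2tq_-,\qquad h_2=2tq_+.$$
To selfadjoint contractions $T_1,T_2\in M_n(\C)$ we associate the symmetry
\begin{equation}\label{eq:r}
r=\begin{bmatrix}T_1&S_1\\S_1&-T_1\end{bmatrix}\oplus\begin{bmatrix}T_2&S_2\\S_2&-T_2\end{bmatrix},\qquad S_j=(\1-T_j^2)^{1/2}.
\end{equation}
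We have $b_\star=b_1+2ww^*$ with $b_1=\operatorname{diag}(1,1,-1,-1)$ and $w=(1,0,1,0)^T$. Each summand of $r$ is a symmetry of trace zero. Therefore $\det(E-b_1-tr)=(q_+q_-)^n$ and
$$w^*(E-b_1-tr)^{-1}w=\frac{E-1+tT_1}{q_+}+\frac{E+1+tT_2}{q_-}.$$
Sylvester's determinant identity now gives
\begin{equation}\label{eq:Schur}
\det(E-b_\star-tr)=\det(h_0-h_1T_1-h_2T_2).
\end{equation}

Let $E\in\C^+$ and $t\in\R$. The case $n=1$ of \eqref{eq:Schur} shows that $h_0-h_1\cos\phi-h_2\sin\phi$ does not vanish for real $\phi$. Its winding number is zero, as one sees by letting $E\to i\infty$. Hence it factors uniquely as
\begin{equation}\label{eq:factor}
h_0-h_1\cos\phi-h_2\sin\phi=m^{-1}(1-z_1e^{i\phi})(1-z_2e^{-i\phi}),
\end{equation}
where $m=m(E,t)\ne0$ and $z=z(E,t)\in\D^2$ are holomorphic in $E$. Comparing coefficients gives
\begin{equation}\label{eq:mz}
mh_0=1+z_1z_2,\qquad mh_1=z_1+z_2,\qquad mh_2=i(z_1-z_2).
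\end{equation}
We write $z^\sharp:=(\bar z_2,\bar z_1)$.

\begin{lemma}\label{lem:det}
Let $V\in M_n(\C)$ be unitary, let $P$ be an orthogonal projection, and put $p(z)=\det(\1-V(z_1P+z_2P^\perp))$. There is a symmetry $r\in M_4(M_n(\C))$ such that
$$\det(E-b_\star-tr)=m^{-n}\,p(z)\,\overline{p(z^\sharp)}\qquad\text{for all }E\in\C^+,\ t\in\R.$$
\end{lemma}

\begin{proof}
Let $T=PV+V^*P^\perp$. Then $T_1:=\Re T=\Re V$ and $T_2:=\Im T=\Im((P-P^\perp)V)$ are contractions, and we define $r$ by \eqref{eq:r}. With $Z=z_1P+z_2P^\perp$ and $Z'=z_2P+z_1P^\perp$, we obtain from \eqref{eq:mz} that
$$(V^*-Z)(V-Z')=1+z_1z_2-z_1T-z_2T^*=m(h_0-h_1T_1-h_2T_2).$$
The determinant of the left side is $\det(\1-VZ)\det(\1-V^*Z')=p(z)\overline{p(z^\sharp)}$. Now use \eqref{eq:Schur}.
\end{proof}

\subsection{Boundary behavior}
Let $\mathcal S=[-2,2]\setminus\{0,\pm1\}$ and fix $t\in\mathcal S$. By \eqref{eq:mz},
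$$z_1=\tfrac12m(h_1-ih_2),\qquad z_2=\tfrac12m(h_1+ih_2),\qquad\tfrac14(h_1^2+h_2^2)m^2-h_0m+1=0.$$
For real $E$ we have $h_1^2+h_2^2>0$. Hence $m$ and $z$ extend continuously to real $E$, and $m$ remains nonzero. The extensions are analytic except at the finitely many zeros of $h_0^2-h_1^2-h_2^2$. Moreover, $|z_1|=|z_2|$ for real $E$, so $z$ lies either in $\D^2$ or on the torus.

Consider the point $(E_\star,t_\star)=(\frac34,\frac54)$. There $(h_0,h_1,h_2)=\frac{15}4(1,1,-1)$ and
$$4\,dh_0=-10\,dE+30\,dt,\quad4\,dh_1=35\,dE-13\,dt,\quad4\,dh_2=-5\,dE-37\,dt.$$
At this point, the left side of \eqref{eq:factor} has the simple zeros $\phi=-\frac\pi2$ and $\phi=0$. They continue to holomorphic functions $-\xi_1(E,t)$ and $\xi_2(E,t)$, which are real for real arguments. Implicit differentiation at $(E_\star,t_\star)$ gives
\begin{equation}\label{eq:dxi}
d\xi_1=dE+\tfrac7{15}\,dt,\qquad d\xi_2=3\,dE-\tfrac{43}{15}\,dt.
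\end{equation}
So $\xi=(\xi_1,\xi_2)$ maps a small ball $\cW\subset\C^2$ about $(E_\star,t_\star)$ biholomorphically onto a neighborhood of $x_\star=(\frac\pi2,0)$. We choose $\cW$ so small that $\Re\partial_E\xi_j>0$ on it. Then $\Im\xi_j>0$ for $\Im E>0$ and real $t$, and therefore
\begin{equation}\label{eq:chart}
z(E,t)=e^{i\xi(E,t)}\qquad\text{for }(E,t)\in\cW,\ \Im E\ge0,\ t\in\R.
\end{equation}
By \eqref{eq:dxi}, we have $64\,dE=43\,d\xi_1+7\,d\xi_2$. Thus the coordinate $E$, regarded as a function $\lambda$ of $\xi$, satisfies the hypotheses of Proposition \ref{prop:psh} with $\lambda_\star=\frac34$.

The next lemma shows that singularities placed near $e^{ix_\star}=(i,1)$ are seen only from $\cW$.

\begin{lemma}\label{lem:local}
There is $\delta_0>0$ such that, for all $E\in\R$ and $t\in\mathcal S$, we have $|z^\sharp-(i,1)|\ge\delta_0$, and also $|z-(i,1)|\ge\delta_0$ unless $(E,t)\in\cW$.
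\end{lemma}

\begin{proof}
Suppose that $z$ or $z^\sharp$ tends to $(i,1)$ along a sequence in $\R\times\mathcal S$. In both cases, \eqref{eq:mz} shows that $(h_0:h_1:h_2)\to(1:1:-1)$ in projective space. Thus $\gamma:=(h_1+h_2)/(h_1-h_2)\to0$ and $2h_0/(h_1-h_2)\to1$.

We have $h_1-h_2=8tE$ and $h_1+h_2=4t(E^2+1-t^2)$. Consequently,
$$t^2=E^2-2\gamma E+1,\qquad q_\pm=2E(\gamma\mp1),\qquad\frac{2h_0}{h_1-h_2}=\frac{E(\gamma^2-2\gamma-1)+2}{t}.$$
So the sequence is bounded, and each limit point satisfies $t^2=E^2+1$ and $t=2-E$. This means that $(E,t)\to(E_\star,t_\star)$. By \eqref{eq:chart}, it follows that $z\to(i,1)$ and $z^\sharp\to(1,-i)$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\delta\le\delta_0$ as in Proposition \ref{prop:psh}, so small that $\{|x-x_\star|<\delta\}$ is contained in $\xi(\cW\cap\R^2)$. Let $I$ be a short compact interval about $E_\star$. Choose $\chi$ as a product of cutoff functions in the coordinates $E$ and $t$, such that $\chi(\xi(E,t))=\chi_0(t)$ for $E\in I$, where $\chi_0(t_\star)\neq0$. These choices do not depend on the given measure, which we now denote by $\nu_0$.

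First, we find a small measure $\nu$ on $I$ and $\epsilon>0$ with
\begin{equation}\label{eq:fixed}
s\,d\nu=(1+\U_\nu)\,d\nu=\epsilon\,d\nu_0.
\end{equation}
Let $C_2=\sup_{E\in\D_\star}\int|\log|E-E'||\,d\nu_0(E')$ and take $\epsilon C_2\le\frac18$. The map $\omega\mapsto\epsilon/(1+\U_{\omega\nu_0})$ preserves the set of Borel functions $\omega:I\to[0,2\epsilon]$ and is a strict contraction in the supremum norm. For its fixed point, $\nu=\omega\nu_0$ has the required properties.

Let $\Phi$ be given by Proposition \ref{prop:psh}. Apply Proposition \ref{prop:matrices} with a large $D$, and let $r_j$ be the symmetries associated with $(V_j,P_j)$ by Lemma \ref{lem:det}. Let $M$ be a tracial ultraproduct of the algebras $M_{n_j}(\C)$, and let $r\in M_4(M)$ be represented by $(r_j)$. Write $\mu_t$ for the distribution of $b_\star+tr$.

By Lemma \ref{lem:det}, the potentials of the distributions of $b_\star+tr_j$ converge on $\C^+$. These distributions have uniformly bounded supports, so they converge weakly, and their limit is $\mu_t$. By \eqref{eq:average}, this already proves the last assertion of the theorem. We also obtain, up to an additive constant depending on $t$,
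\begin{equation}\label{eq:Lt}
\cL_{\mu_t}(E)=-\frac14\log m+\frac1{8D}\Big(\Phi(z)+\overline{\Phi(z^\sharp)}\Big),\qquad E\in\C^+.
\end{equation}

Fix $t\in\mathcal S$ and let $E$ approach the real axis in \eqref{eq:Lt}. By Proposition \ref{prop:psh} (i), the function $\Phi$ is smooth up to the boundary near all points of the torus outside $e^{i\supp\chi}$. By Lemma \ref{lem:local}, the limit of $z^\sharp$ never belongs to $e^{i\supp\chi}$, and the limit of $z$ does so only if $(E,t)\in\cW$. In that case, \eqref{eq:chart} gives $\Phi(z)=\tilde a(\xi)f(E)+g(\xi)$ nearby. Hence
$$\lim_{\epsilon'\searrow0}\Im\cL_{\mu_t}(E+i\epsilon')=\frac1{8D}\,a_t(E)\,\Theta(E)+R_t(E).$$
Here $a_t(E)=\chi(\xi(E,t))^2$ on $\cW\cap\R^2$ and $a_t(E)=0$ elsewhere. The function $R_t$ is continuous on $\R$ and smooth outside a finite set. It has bounded variation by \eqref{eq:inversion} and Lemma \ref{lem:f}, so it is absolutely continuous. The product rule and Lemma \ref{lem:f} (ii) now show that the signed measure
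\begin{equation}\label{eq:mut}
d\mu_t-\frac{\chi_0(t)^2}{4D}\,s\,d\nu
\end{equation}
is absolutely continuous.

It is also positive if $D$ is large. This needs proof only on $I$ and for $t\in\supp\chi_0$. There $a_t$ is constant in $E$. Moreover, $\arg m=\frac12(\xi_1+\xi_2)$ up to a constant, because $z_1z_2=\frac14m^2(h_1^2+h_2^2)$. So the density of \eqref{eq:mut} is
$$\frac{\chi_0(t)^2}{8D}\,k(E)+\frac1{8\pi}\,\partial_E(\xi_1+\xi_2)+O(1/D),$$
uniformly on the compact set $I\times\supp\chi_0$, since $\Phi$ does not depend on $D$. This is positive for large $D$.

Finally, we integrate \eqref{eq:mut} against $\sigma$ and use \eqref{eq:average} and \eqref{eq:fixed}. The theorem follows with $c=\frac{\epsilon}{4D}\int\chi_0^2\,d\sigma$, which is positive because $t_\star\in(-2,2)$.
\end{proof}

\begin{remark}
A scalar mean never leads to a singular continuous part \cite[Proposition 2.1]{AEK}. A mean with two eigenvalues can do so, if we ask only for positive capacity.

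Indeed, \eqref{eq:dxi} gives $d(E/t)=\frac15(d\xi_1+d\xi_2)$ at $(E_\star,t_\star)$. So the construction also applies to $\lambda=E/t$ and a small singular measure $\nu$ supported near $\lambda_\star=\frac35$. It then shows that the distribution of $r+t^{-1}b_\star$ dominates a fixed multiple of $\nu$ for all $t$ near $\frac54$. By Lemma \ref{lem:average}, the same holds for the density of states with mean $r$ and covariance $b\mapsto b_\star bb_\star$. This covariance map has capacity $1$, since $\det b_\star=1$.
\end{remark}

\section{The characterization and its consequences}\label{sec:consequences}

\begin{proof}[Proof of Theorem \ref{thm:characterization}]
The implication (iii)$\Rightarrow$(ii) is clear, and (ii)$\Rightarrow$(i) follows from Theorem \ref{thm:necessary} (i) and \eqref{eq:logplus}.

Assume (i). Split $\nu$ into finitely many measures $\nu_k$ supported in translates $I+E_k$. By Theorem \ref{thm:main}, there are symmetries $r_k$ and constants $c_k>0$ such that $\mu_{(b_\star+E_k,\eta_{r_k})}-c_k\nu_k$ is positive and absolutely continuous. The direct sum of these data pairs, with trace weights proportional to $1/c_k$, satisfies (iii).
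\end{proof}

For doubly stochastic $\eta$ and $\|b_0\|\le R$, Theorem \ref{thm:necessary} (i) and the bound on the support of $\mu=\mu_{(b_0,\eta)}$ give
\begin{equation}\label{eq:uniform}
\sup_{E\in\R}\int\log^+\frac1{|E-E'|}\,d\mu(E')\le C_R.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:Wegner}]
For compact $K\subset O$, the definition of capacity and \eqref{eq:uniform} yield
$$\mu(K)^2\log\frac1{\Capa(K)}\le\int_K\int_K\log\frac1{|E-E'|}\,d\mu(E)\,d\mu(E')\le C\mu(K).$$
This proves the upper bound.

Suppose that the lower bound fails for every $c$. Then there are open sets $O_k\subset I$ for which the supremum is at most $4^{-k}\kappa_k$, where $\kappa_k=1/\log(1/\Capa(O_k))\le1$. Choose compact sets $K_k\subset O_k$ with $1/\log(1/\Capa(K_k))\ge\kappa_k/2$. Let $\nu_k$ be $\kappa_k/2$ times the equilibrium measure of $K_k$. By Frostman's theorem $\U_{\nu_k}\ge-1$, so $\nu=\sum_k2^{-k}\nu_k$ has bounded potential. Since $O_k$ is open, Theorem \ref{thm:main} gives
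$$4^{-k}\kappa_k\ge\liminf_{j\to\infty}\mu_{(b_\star,\eta_{r_j})}(O_k)\ge\mu_{(b_\star,\eta_r)}(O_k)\ge c\,2^{-k-1}\kappa_k$$
with $c>0$ independent of $k$. This is impossible for large $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Kolmogorov}]
By \cite[Theorem 1.1]{Mai}, the L\'evy distance of the two measures is at most $L=4\delta^{1/5}$. Their Kolmogorov distance is at most $L$ plus the largest mass which one of them gives to a closed interval of length $L$. For $L<1$, this mass is at most $C_R/\log(1/L)$ by \eqref{eq:uniform}. This proves the first assertion, after enlarging $C_R$.

For the second, let $E_0$ be the left endpoint of $I$. Choose $\delta_k\searrow0$ with $\delta_k\le\min\{|I|,\frac12\}$ and $\omega(\delta_k)\log(1/\delta_k)\le4^{-k}$. Let $\nu_k$ be the uniform measure on $[E_0,E_0+\delta_k]$ with total mass $1/\log(1/\delta_k)$. The potentials of the $\nu_k$ are uniformly bounded from below, so Theorem \ref{thm:main} applies to $\nu=\sum_k2^{-k}\nu_k$. Since $\mu_{(b_\star+\delta_k,\eta_r)}$ is a translate of $\mu=\mu_{(b_\star,\eta_r)}$, the Kolmogorov distance between these two measures is at least
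\[\mu((E_0,E_0+\delta_k])\ge c\,2^{-k}/\log(1/\delta_k)\ge c\,2^k\omega(\delta_k).\qedhere\]
\end{proof}

\end{document}
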